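\documentclass[a4paper,11pt]{article}
\usepackage{amsmath, amssymb, amsthm}
\usepackage[margin=2.6cm]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{propo}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}

\newcommand\F{\mathbf{F}}
\newcommand\R{\mathbb{R}}
\newcommand\nr{\mathcal N}
\newcommand\norm[1]{\|#1\|}
\newcommand\ip[2]{\langle#1,#2\rangle}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\av}{av}

\begin{document}

\title{On Levenberg-Marquardt-Kaczmarz iterations\\
with variable regularization parameter}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Baumeister, Kaltenbacher and Leit\~ao proved that the Levenberg-Marquardt-Kaczmarz
iteration converges if its regularization parameter is a sufficiently large
constant. They left open the case of Hanke's a posteriori parameter choice. We show
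that with this choice the iteration can diverge in norm, even for three linear
equations. We also show that a decreasing threshold in the loping rule removes the
obstruction. Under the original assumptions, the modified iteration is a strongly
convergent regularization method for Hanke's choice and for every bounded choice of
larger parameters. No positive lower bound on the parameters is needed.
\end{abstract}

\noindent {\small {\bf Keywords.} Ill-posed systems; Levenberg-Marquardt method;
Kaczmarz method; Parameter choice; Strong convergence.}
\medskip

\noindent {\small {\bf AMS Classification:} 65J20, 47J06.}

\section{Introduction}

This article is concerned with how small the regularization parameter of the
Levenberg-Marquardt-Kaczmarz (\textsc{LMK}) method may be chosen.

Let $X$, $Y$ be real Hilbert spaces and $F_i: D_i \subset X \to Y$. The
\textit{inverse problem} is to solve
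\begin{equation} \label{eq:ip}
 F_i(x) \ = \ y_i \, , \qquad i = 0, \dots, N-1 \, ,
\end{equation}
from data with $\norm{y_i^\delta - y_i} \le \delta_i$. We write
$\F := (F_0,\dots,F_{N-1})$ and $[k] := k \bmod N$, and we suppress the dependence
of the iterates on the data. The iterations under consideration are
\begin{equation} \label{eq:lmk}
 x_{k+1} = x_k + \omega_k h_k \, , \qquad
 h_k := (A_k^* A_k + \alpha_k I)^{-1} A_k^* \big(y_{[k]}^\delta - F_{[k]}(x_k)\big) \, ,
\end{equation}
where $A_k := F_{[k]}'(x_k)$, $\alpha_k > 0$ and $\omega_k \in \{0,1\}$. Step $k$ is
\emph{executed} if $\omega_k = 1$. The steps $lN, \dots, lN+N-1$ form a \emph{cycle},
which is \emph{idle} if none of them is executed. We set
$$
 r_k := \norm{F_{[k]}(x_k) - y_{[k]}^\delta} \, , \qquad
 B_k := A_k h_k + F_{[k]}(x_k) - y_{[k]}^\delta \, .
$$
The loping method of Baumeister, Kaltenbacher and Leit\~ao \cite{BKL10} executes a
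step when $r_k \ge \tau\delta_{[k]}$, as in \cite{HLS07}. For exact data it becomes
the \textsc{LMK} method, which executes every step with $r_k > 0$. Strong convergence
and the regularization property are proved in \cite[Theorems~3.2 and~4.3]{BKL10} for
a large constant $\alpha_k = \alpha$.

For a single equation, the natural parameter is the one given by \emph{Hanke's rule}
\cite{Ha97},
\begin{equation} \label{eq:hanke}
 \norm{B_k} \ = \ q \, r_k \, , \qquad q \in (0,1) \mbox{ fixed} \, .
\end{equation}
It allows $\alpha_k$ to tend to zero, and it leads to a convergent method if $N = 1$
\cite{Ha97, LMS21}. In \cite[Remark~3.3]{BKL10} an attempt is made to treat
\eqref{eq:hanke} for $N>1$, and the question is left open. Later work includes
Kaczmarz versions of inexact Newton methods \cite{MRL14, MR15} and of range-relaxed
parameter choices \cite{FRBL21, FHRML23}. To our knowledge, all strong convergence
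results for $N>1$ keep $\alpha_k$ away from zero or limit the step size in a
comparable way. The same issue arises for the projective Landweber-Kaczmarz method,
where \cite{LS16} obtains weak convergence in general and strong convergence after
truncating the step size.

We show that the answer to the question is negative. For every $q$ and every
$N \ge 3$ there is a linear system on which \textsc{LMK} with rule \eqref{eq:hanke}
does not converge in norm (Theorem~\ref{th:counter}).

To obtain a convergent method we change the loping rule and leave the parameters
alone. Fix $\varepsilon_0 > 0$ and put $\varepsilon_n := 2^{-n}\varepsilon_0$. Let
$n(k)$ be the number of idle cycles completed before step $k$. The
\textit{multilevel loping} method (\textsc{ml-LMK}) is \eqref{eq:lmk} with
\begin{equation} \label{eq:ml}
 \omega_k \ := \ \begin{cases}
 1 & \mbox{if } r_k \ge \max\{ \tau\delta_{[k]}, \, \varepsilon_{n(k)} \} \\
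 0 & \mbox{otherwise.} \end{cases}
\end{equation}
For noisy data it is stopped at the first index $k_*$ of the first cycle in which
$r_k < \tau\delta_{[k]}$ for all $k$. Like the original method, it evaluates one
residual per step. Rule \eqref{eq:ml} can be viewed as a cyclic substitute for the
classical strategy of treating the most violated equation first \cite{GPR67}.

We call the parameters \emph{admissible} if, for a fixed $\bar\alpha$ and all
executed steps,
\begin{equation} \label{eq:adm}
 \alpha_k \le \bar\alpha \qquad \mbox{and} \qquad \norm{B_k} \ge q \, r_k \, .
\end{equation}
This covers the constant parameter of \cite{BKL10}, Hanke's rule, and any rule of
the form $q r_k \le \norm{B_k} \le q' r_k$ with $q' < 1$. We prove that
\textsc{ml-LMK} converges strongly and is a regularization method for \emph{all}
admissible parameters (Theorems~\ref{th:exact} and~\ref{th:noisy}). For the
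unmodified \textsc{LMK} method, we replace the lower bound on $\alpha_k$ by a weaker
monotonicity condition that allows $\alpha_k \to 0$ (Theorem~\ref{th:cyclic}).
\medskip

Section~\ref{sec:basic} contains the assumptions and the basic estimates. Exact data
are treated in Section~\ref{sec:exact} and noisy data in Section~\ref{sec:noisy}. The
counterexample is constructed in Section~\ref{sec:counter}, and
Section~\ref{sec:concl} lists what remains open.

\section{Assumptions and basic results} \label{sec:basic}

Our assumptions are those of \cite{BKL10}.
\medskip

\noindent (A1) \ On the open ball $B_\rho(x_0) \subset \bigcap_i D_i$, the operators
$F_i$ and their linearizations $F_i'$ are continuous, and $\norm{F_i'(x)} \le C_F$.
\medskip

\noindent (A2) \ For some $\eta < 1$, all $i$ and all $x, \bar x \in B_\rho(x_0)$,
$$
 \norm{F_i(\bar x) - F_i(x) - F_i'(x)(\bar x - x)} \ \le \
 \eta \, \norm{F_i(\bar x) - F_i(x)} \, .
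$$
(A3) \ System \eqref{eq:ip} has a solution $x^* \in B_{\rho/2}(x_0)$.
\medskip

The constants $\tau$ and $q$ satisfy $q_0 := \eta + (1+\eta)\tau^{-1} < q < 1$, and we
put $\kappa := 2q(q-q_0)$. By a \emph{solution} we always mean a solution of
\eqref{eq:ip} in $B_\rho(x_0)$. We shall use the standard relations
\begin{equation} \label{eq:ident}
 h_k = -\alpha_k^{-1} A_k^* B_k \, , \qquad
 \frac{\alpha_k}{\alpha_k + C_F^2} \, r_k \le \norm{B_k} \le r_k \, , \qquad
 \norm{h_k} \le \frac{r_k}{2\sqrt{\alpha_k}} \, .
\end{equation}
They follow from $B_k = \alpha_k (A_kA_k^* + \alpha_k I)^{-1}
(F_{[k]}(x_k) - y_{[k]}^\delta)$ and the spectral theorem. The first lemma is
essentially contained in \cite{Ha97, BKL10}.

\begin{lemma}[Monotonicity] \label{lem:monot}
Let $x_k \in B_\rho(x_0)$, $r_k > 0$ and $r_k \ge \tau\delta_{[k]}$. Then
\eqref{eq:hanke} has a solution $\alpha_k$, and $\alpha_k \le C_F^2 q/(1-q)$. For every
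admissible $\alpha_k$ and every solution $\hat x$,
\begin{equation} \label{eq:monot}
 \norm{x_k - \hat x}^2 - \norm{x_k + h_k - \hat x}^2 \ \ge \
 \kappa \, \alpha_k^{-1} r_k^2 \, .
\end{equation}
\end{lemma}
\begin{proof}
Let $w := A_k(\hat x - x_k) + F_{[k]}(x_k) - y_{[k]}^\delta$. By (A2),
$\norm{w} \le \eta r_k + (1+\eta)\delta_{[k]} \le q_0 r_k$. The norm $\norm{B_k}$ is
continuous in $\alpha_k$. It tends to $r_k$ as $\alpha_k \to \infty$, and to
$\inf_h \norm{A_k h + F_{[k]}(x_k) - y_{[k]}^\delta} \le \norm{w} < q r_k$ as
$\alpha_k \to 0$. Together with \eqref{eq:ident} this gives the first assertion. Since
$A_k(x_k + h_k - \hat x) = B_k - w$, the left hand side of \eqref{eq:monot} equals
$$
 \norm{h_k}^2 + 2\alpha_k^{-1} \ip{B_k}{B_k - w} \ \ge \
 2\alpha_k^{-1} \norm{B_k} \, (\norm{B_k} - q_0 r_k) \ \ge \
 \kappa\,\alpha_k^{-1} r_k^2 \, . \qedhere
$$
\end{proof}

Until the end of Section~\ref{sec:noisy} the parameters are admissible. By induction,
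all iterates lie in the closed ball of radius $\norm{x_0 - x^*}$ around $x^*$, which
is contained in $B_\rho(x_0)$. Their distance to any solution is non-increasing.

\begin{lemma} \label{lem:cross}
If step $j$ is executed, $i = [j]$ and $z \in B_\rho(x_0)$, then
$$
 |\ip{h_j}{z - x^*}| \ \le \ 2 \alpha_j^{-1} r_j \,
 \big( \norm{F_i(z) - y_i^\delta} + 3 r_j \big) \, .
$$
\end{lemma}
\begin{proof}
By \eqref{eq:ident}, $|\ip{h_j}{z-x^*}| \le \alpha_j^{-1} r_j \norm{A_j(z-x^*)}$.
Split $z - x^* = (z - x_j) + (x_j - x^*)$. Then (A2) gives
$\norm{A_j(z-x^*)} \le (1+\eta)(\norm{F_i(z) - y_i^\delta} + 2r_j + \delta_i)$, and
$\delta_i \le r_j$.
\end{proof}

The next result shows what is gained by \eqref{eq:ml}. It is convenient to let the
iteration run beyond $k_*$, where all cycles are idle.

\begin{propo} \label{prop:check}
For exact or noisy data, \textsc{ml-LMK} has infinitely many idle cycles. Let
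$k_0 < k_1 < \cdots$ be their first indices and $\bar x_n := x_{k_n}$. Then
\begin{gather}
 k_n \le N \big( n + \bar\alpha \, \kappa^{-1} \varepsilon_n^{-2}
 \norm{x_0 - x^*}^2 \big) \, , \qquad
 \norm{F_i(\bar x_n) - y_i^\delta} < \max\{\tau\delta_i, \varepsilon_n\} \, ,
 \label{eq:check1} \\
 \norm{\bar x_n - \bar x_m}^2 \ \le \ (1 + 16/\kappa) \,
 \big( \norm{\bar x_m - x^*}^2 - \norm{\bar x_n - x^*}^2 \big) \, , \qquad m \le n \, .
 \label{eq:check2}
\end{gather}
\end{propo}
\begin{proof}
As long as $n(j) \le n$, each executed step $j$ lowers $\norm{x_j - x^*}^2$ by at
least $\kappa\varepsilon_n^2/\bar\alpha$. This proves the existence of $k_n$ and the
first estimate. The second one is the definition of an idle cycle.

For every executed step $j < k_n$ we therefore have
$$
 \norm{F_{[j]}(\bar x_n) - y_{[j]}^\delta} \ < \
 \max\{\tau\delta_{[j]}, \varepsilon_n\} \ \le \ r_j \, .
$$
Lemmas~\ref{lem:monot} and~\ref{lem:cross} give
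$|\ip{h_j}{\bar x_n - x^*}| \le 8\kappa^{-1} (\norm{x_j - x^*}^2 -
\norm{x_{j+1} - x^*}^2)$. Sum over $k_m \le j < k_n$ and use the identity
\begin{equation} \label{eq:polar}
 \norm{x - x'}^2 \ = \ \norm{x' - x^*}^2 - \norm{x - x^*}^2 + 2\ip{x - x'}{x - x^*}
\end{equation}
with $x = \bar x_n$, $x' = \bar x_m$.
\end{proof}

\section{Convergence for exact data} \label{sec:exact}

In this section $\delta_i = 0$ for all $i$.

\begin{remark} \label{rem:mns}
By (A2), if $\hat x$ is a solution then the set of all solutions is
$(\hat x + \nr(\F'(\hat x))) \cap B_\rho(x_0)$, cf.\ \cite[Proposition~2.1]{HNS95}.
Hence there is a solution $x^\dag$ closest to $x_0$, and it is the only solution in
$x_0 + \nr(\F'(x^\dag))^\perp$. Suppose the kernel condition
\begin{equation} \label{eq:kern}
 \nr(\F'(x^\dag)) \subset \nr(\F'(x)) \qquad \mbox{for all } x \in B_\rho(x_0)
\end{equation}
holds. Each $h_k$ lies in the range of $A_k^*$, so all iterates lie in
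$x_0 + \nr(\F'(x^\dag))^\perp$, also for noisy data. A solution that is a limit of
iterates must then be $x^\dag$.
\end{remark}

\begin{theorem}[Convergence for exact data] \label{th:exact}
Let (A1) - (A3) hold. For any admissible parameters, in particular for Hanke's rule,
the \textsc{ml-LMK} iterates converge in norm to a solution. Under \eqref{eq:kern} the
limit is $x^\dag$.
\end{theorem}
\begin{proof}
The numbers $\norm{\bar x_n - x^*}$ are non-increasing, so $(\bar x_n)$ is a Cauchy
sequence by \eqref{eq:check2}. Its limit $x^+$ is a solution by \eqref{eq:check1}.
Since $\norm{x_k - x^+}$ is non-increasing, $x_k \to x^+$. The last assertion follows
from Remark~\ref{rem:mns}.
\end{proof}

We turn to the unmodified method. The next theorem contains
\cite[Theorem~3.2]{BKL10} and all admissible choices with $\inf_k \alpha_k > 0$. Its
proof adapts the minimal residual argument of \cite{HNS95}. A related role of
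monotonicity, for products of positive contractions, appears in \cite{AMO24}.

\begin{theorem} \label{th:cyclic}
Let (A1) - (A3) hold and let the parameters be admissible. Assume there is an $M$ with
\begin{equation} \label{eq:quasi}
 \alpha_l \le M \alpha_j \qquad
 \mbox{for all executed steps } j < l \mbox{ with } [j] = [l] \, .
\end{equation}
Then the \textsc{LMK} iterates converge in norm to a solution, which is $x^\dag$
under \eqref{eq:kern}.
\end{theorem}
\begin{proof}
Put $d_k := r_k/\sqrt{\alpha_k}$ for executed steps and $d_k := 0$ otherwise. Let
$\Delta_b^2 := \sum_{i=0}^{N-1} d_{bN+i}^2$. By \eqref{eq:monot},
$\sum_b \Delta_b^2 < \infty$. Call $m$ a \emph{record} if $\Delta_m \le \Delta_b$ for
all $b < m$. There are infinitely many records, because $\Delta_b \to 0$ and the
iteration is stationary once some $\Delta_b$ vanishes.

Let $m$ be a record, let $j$ be an executed step in a cycle $b < m$, and put
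$l := mN + [j]$. By \eqref{eq:ident}, $\norm{h_j} \le d_j/2$ and
$\norm{x_l - x_{mN}} \le \sqrt N \Delta_m / 2$. By \eqref{eq:quasi},
$\alpha_j^{-1} r_j r_l \le \sqrt M d_j d_l$. Lemma~\ref{lem:cross} with $z = x_l$ yields
$$
 |\ip{h_j}{x_{mN} - x^*}| \ \le \ \tfrac14 \sqrt N d_j \Delta_m + 2\sqrt M d_j d_l
 + 6 d_j^2 \ \le \ \big( \tfrac14 \sqrt N + 2\sqrt M + 6 \big) \Delta_b^2 \, .
$$
So for records $m' < m$, the quantity $|\ip{x_{mN} - x_{m'N}}{x_{mN} - x^*}|$ is at
most a fixed multiple of $\sum_{b \ge m'} \Delta_b^2$. By \eqref{eq:polar}, $x_{mN}$
converges along the records. The limit is a solution, since
$r_k \le \sqrt{\bar\alpha}\, d_k \to 0$ and $x_{k+1} - x_k \to 0$. We conclude as in
Theorem~\ref{th:exact}.
\end{proof}

\section{Convergence for noisy data} \label{sec:noisy}

Throughout this section we consider \textsc{ml-LMK} with
$\delta_{\min} := \min_i \delta_i > 0$.

\begin{propo} \label{prop:stop}
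The stopping index is finite and $k_* = O(\delta_{\min}^{-2})$ as
$\delta_{\min} \to 0$. It is preceded by $O(|\log\delta_{\min}|)$ idle cycles, and
$\norm{F_i(x_{k_*}) - y_i^\delta} < \tau\delta_i$ for all $i$.
\end{propo}
\begin{proof}
Let $n$ be minimal with $\varepsilon_n \le \tau\delta_{\min}$. Then $k_* \le k_n$, and
\eqref{eq:check1} applies. The last assertion holds because the stopping cycle is idle.
\end{proof}

Now take data $y^{\delta^j}$ with noise levels $\delta^j \in (0,\infty)^N$,
$\delta^j \to 0$. For each $j$ choose any run with admissible parameters, with
$\bar\alpha$ and $\varepsilon_0$ independent of $j$. We mark the quantities of this run
by a superscript $j$. The parameters need not depend continuously on the data, so we
replace stability by compactness, much as in \cite{LMS21}.

\begin{lemma} \label{lem:compact}
There is a subsequence along which $\bar x_n^j$ converges for every $n$.
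\end{lemma}
\begin{proof}
Suppose $x_k^j$ converges along some subsequence, as it does for $k = 0$. Refine it so
that $\omega_k^j$ is constant. If $\omega_k^j = 1$, then $r_k^j \ge \varepsilon_k$, and
\eqref{eq:monot} gives
$\kappa\varepsilon_k^2 \norm{x_0-x^*}^{-2} \le \alpha_k^j \le \bar\alpha$. After a
further refinement $\alpha_k^j$ has a positive limit. In both cases $x_{k+1}^j$
converges, by (A1). By \eqref{eq:check1}, $k_n^j$ is bounded in $j$ for each $n$. A
diagonal argument completes the proof.
\end{proof}

\begin{theorem}[Convergence for noisy data] \label{th:noisy}
Let (A1) - (A3) hold. Every subsequence of the final iterates $x^j_{k_*^j}$ has a
subsequence that converges in norm to a solution. Under \eqref{eq:kern}, the whole
sequence converges in norm to $x^\dag$.
\end{theorem}
\begin{proof}
Apply Lemma~\ref{lem:compact} to the given subsequence and let
$z_n := \lim_j \bar x_n^j$. The $z_n$ inherit \eqref{eq:check2} and satisfy
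$\norm{F_i(z_n) - y_i} \le \varepsilon_n$. As in Theorem~\ref{th:exact}, they converge
to a solution $x^+$. For all $n$ and $j$,
$$
 \norm{x^j_{k_*^j} - x^+} \ \le \ \norm{\bar x_n^j - x^+} \, .
$$
This follows from monotonicity if $k_n^j \le k_*^j$, and otherwise the two points
coincide. Let $j \to \infty$ and then $n \to \infty$. Under \eqref{eq:kern},
Remark~\ref{rem:mns} gives $x^+ = x^\dag$ for every subsequence.
\end{proof}

\section{A counterexample} \label{sec:counter}

\begin{theorem} \label{th:counter}
Let $q \in (0,1)$ and $N \ge 3$. There are a separable Hilbert space $X$, linear
operators $F_0, \dots, F_{N-1}$ with $\norm{F_i} \le 1$ and
$\bigcap_i \nr(F_i) = \{0\}$, and $x_0 \in X$ with the following property. For the exact
data $y_i = 0$, the \textsc{LMK} iterates with Hanke's rule \eqref{eq:hanke} converge
weakly to the unique solution $0$, but $\norm{x_k} \ge 1/2$ for all $k$.

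For $N = 2$, the same is true with a suitable admissible choice of parameters in place
of Hanke's rule.
\end{theorem}

Such a system satisfies (A1) - (A3) with $\eta = 0$, as well as \eqref{eq:kern}. In
particular, \eqref{eq:quasi} cannot be omitted from Theorem~\ref{th:cyclic} for any
$N \ge 2$.

The idea of turning a vector through infinitely many planes with little loss of norm
comes from the examples of divergent products of projections
\cite{Pa12, KM14, KP17}. There the order of the operators can be chosen freely, whereas
here the order and the parameters are dictated by the method. We first build two
operators such that the iterate follows a slowly turning line, provided the two
residuals are held at prescribed levels. A third operator then holds them there.

We write $\lambda = 1/\alpha$ and $\lambda_* := (1-q)/q$. A step with a linear operator
$F$ and zero data is $x' = (I + \lambda F^*F)^{-1}x$. It satisfies
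\begin{equation} \label{eq:lin}
 \norm{x}^2 - \norm{x'}^2 \ge 2\lambda\norm{Fx'}^2 \, , \qquad
 \norm{Fx'} \le \norm{Fx} \, , \qquad
 \norm{x'-x}^2 \le \tfrac14 \lambda \norm{Fx}^2 \, .
\end{equation}
If $\norm{F} \le 1$, Hanke's rule gives $\lambda \ge \lambda_*$. Below, the positive
constants $c$, $C$ and the constants in $O(\cdot)$ depend only on $q$. Terms $O(\cdot)$
may have either sign. The integer $m_0$ is chosen last and is sufficiently large.

\subsection{Description of the model problem}

For $m \ge m_0$ let $L_m := \{(m,p) : p = 0, \dots, m^2-1\}$. Order
$L := \bigcup_m L_m$ lexicographically, and let $s^+$ denote the successor of $s$. Let
$H$ be a Hilbert space with orthonormal basis
$\{u_m\}_{m \ge m_0} \cup \{w_l\}_{l \in L}$. For $l = (m,p)$ define
$$
 v_l := \cos\frac{\pi p}{2m^2} \, u_m + \sin\frac{\pi p}{2m^2} \, u_{m+1} \, , \qquad
 \psi_l := \frac{v_l + m^{-2} w_l}{\sqrt{1 + m^{-4}}} \, ,
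$$
and let
$$
 z_m \ := \ u_m - \sum_{j \in \{m-1,m\}} \ \sum_{l \in L_j} j^2 \ip{u_m}{v_l} \, w_l
 \qquad (L_{m_0-1} := \emptyset) \, .
$$
Then $\ip{z_m}{\psi_l} = 0$ for all $m$ and $l$, and $\norm{z_m} \le 2m^3$. For
$s \in L_n$ we have $\norm{\psi_{s^+} - \psi_s} \le 4n^{-2}$, hence
\begin{equation} \label{eq:turn}
 \ip{\psi_s}{\psi_{s^+}} \ \ge \ 1 - 8n^{-4} \, .
\end{equation}

Congruences are taken modulo $2$. Put $\gamma_m := \exp(-m^5)$. For $i \in \{1,2\}$ and
$l = (m,p)$, define the weights
$$
 \sigma_{i,l} := \begin{cases} \gamma_m \, e^{-2mp} & i \equiv m \\
 \gamma_{m-1} \, e^{2m(p+1)} & i \not\equiv m \end{cases} \ , \qquad
 \zeta_m := \gamma_{m-1} \, e^{2m(m^2+1)} \, ,
$$
and the \emph{levels} $\varphi_{i,l} := e^m \sigma_{i,l}$. The operator
$M_i : H \to \ell^2$ maps $\xi$ to its inner products with the \emph{rows}
$$
 \sigma_{i,l} \, w_l \quad (l \in L) \qquad \mbox{and} \qquad
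 \zeta_m \, z_m \quad (m \not\equiv i) \, .
$$
For large $m_0$ we have $\norm{M_i} \le 1$. Clearly
$\nr(M_1) \cap \nr(M_2) = \{0\}$.

Let $\Pi_m$ be the orthogonal projection onto
$H_m := {\rm span}\{u_j, w_l : j \le m, \ l \in L_j\}$. Each of the vectors $w_l$, $z_j$
lies in $H_m$ or in $H_m^\perp$, with the single exception of $z_{m+1}$. Let $M_i^m$ be
the operator formed by those rows of $M_i$ that lie in $H_m$.

\begin{lemma} \label{lem:model}
For $\xi \in H$, $m \ge m_0$ and $s \in L_n$ the following estimates hold.

\noindent a) \ $\norm{M_i(I - \Pi_m)} \le \gamma_m e^{O(m^3)}$ \ and \
$\norm{M_i\psi_s} \le e^{-n}\varphi_{i,s}$.

\noindent b) \ $\norm{\Pi_m\xi}^2 \le C m^6 \gamma_{m-1}^{-2}
\big( \norm{M_1^m\xi}^2 + \norm{M_2^m\xi}^2 \big)$.

\noindent c) \ $\dist(\Pi_{n+1}\xi, \R\psi_s) \le C n^3 e^{-n}
\big( \norm{M_1\xi}/\varphi_{1,s} + \norm{M_2\xi}/\varphi_{2,s} \big)$.
\end{lemma}
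\begin{proof}
For a), sum the squared norms of the rows outside $H_m$, and note that the only row of
$M_i$ not orthogonal to $\psi_s$ is $\sigma_{i,s}w_s$.

Writing $u_j = z_j + (u_j - z_j)$ gives
\begin{equation} \label{eq:frame}
 \norm{\Pi_m\xi}^2 \ \le \ C m^6 \sum_{j \le m} \Big( \ip{\xi}{z_j}^2 +
 \sum_{l \in L_j} \ip{\xi}{w_l}^2 \Big) \, .
\end{equation}
Each vector on the right has weight at least $\gamma_{m-1}$ in $M_1$ or in $M_2$. This
proves b).

For c), apply \eqref{eq:frame} with $m = n+1$ to $\xi - a\psi_s$, where $a$ is chosen to
cancel the $w_s$-coordinate. The other terms on the right are unchanged. It suffices to
check that each of the remaining vectors has weight at least
$e^{2n}\sigma_{i,s} = e^n\varphi_{i,s}$ in one of the operators $M_i$. For $w_l$ with
$l \in L_n$ and $l > s$, and for $z_n$, take $i \not\equiv n$. For $w_l$ with
$l \in L_n$ and $l < s$, for $w_l$ with $l \in L_{n+1}$, and for $z_{n+1}$, take
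$i \equiv n$. In these cases the claim is immediate from the definitions. For
$l \in L_j$ with $j < n$ and $i \equiv n$, we have
$\sigma_{i,l} \ge \gamma_{n-1}e^{-2n^3} \ge e^{2n}\gamma_n \ge e^{2n}\sigma_{i,s}$.
Finally, for $j < n$ we have $\zeta_j \ge \gamma_{n-2} \ge e^{2n}\max_i \sigma_{i,s}$.
\end{proof}

\subsection{Iterations with prescribed residual levels}

Given $s \in L_n$, let $P, Q \in \{1,2\}$ be defined by $P \equiv n$ and
$Q \not\equiv n$. Then
\begin{equation} \label{eq:ratio}
 \varphi_{Q,s} = \gamma_{n-1} \, e^{O(n^3)} \, , \qquad
 \varphi_{P,s} = \varphi_{Q,s} \, e^{-5n^4 + O(n^3)} \, .
\end{equation}
Put $T_s := \lceil e^{-n} \varphi_{Q,s}^{-2} \rceil$ and $s_0 := (m_0+5, 0)$. Let
$\beta \in (0,1/4]$ be a number depending only on $q$, to be fixed in
Lemma~\ref{lem:driver}.

We define two \emph{schedules} $\varphi_i(j)$, $j \ge 0$, $i=1,2$, with
$|\log\varphi_i(j+1) - \log\varphi_i(j)| \le \beta$. For $s = s_0, s_0^+, \dots$ in turn,
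they first equal $\varphi_{i,s}$ on a common \emph{plateau} of $T_s$ consecutive indices.
They then rise monotonically to $\max\{\varphi_{i,s}, \varphi_{i,s^+}\}$, which both have
reached at an index $j_{s^+}$. From there they fall monotonically to $\varphi_{i,s^+}$.
Each transition can be done with $O(n^4/\beta)$ indices. With $j_{s_0} := 0$ and $m_0$
large, we have
\begin{equation} \label{eq:sched}
 \varphi_i(j) \ge \varphi_{i,s} \quad \mbox{for } j_s \le j \le j_{s^+} \, , \qquad
 \sum_{i,j} \varphi_i(j)^2 \le 1 \, .
\end{equation}

Consider an iteration in $H$ that starts at $\psi_{s_0}$. In cycle $t = 0, 1, \dots$ it
applies $(I + \lambda_{t,i}M_i^*M_i)^{-1}$, first for $i = 1$ and then for $i = 2$. Let
$\xi_{t,i}$ and $\xi_{t,i}'$ be the states before and after such a step, and
$h_{t,i} := \xi_{t,i}' - \xi_{t,i}$. We say that the iteration \emph{follows the schedules}
if there are numbers $r_{t,i} \ge \norm{M_i\xi_{t,i}}$ and integers $j(t)$ such that
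\begin{itemize}
\item[(S1)] $j(0) = 0$, \ $0 \le j(t+1) - j(t) \le C$ \ and \ $j(t) \to \infty$;
\item[(S2)] $\lambda_{t,i} \ge \lambda_*$ \ and \ $\sum_{t,i} \lambda_{t,i} r_{t,i}^2 \le C$;
\item[(S3)] $r_{t,i} \ge c\,\varphi_i(j(t))$;
\item[(S4)] $r_{t+1,i} \le q\, r_{t,i} + C\varphi_i(j(t+1)) + \norm{M_i h}$, where $h$ is
the increment made by the other operator between the steps $(t,i)$ and $(t+1,i)$.
\end{itemize}

The main difficulty is that the steps with $M_Q$ could keep the residual of $M_P$ above
its much lower level. The next lemma shows that they cannot do so for a whole plateau.

\begin{lemma} \label{lem:good}
Let the iteration follow the schedules, and let $s \in L_n$, $s \ge s_0$. There is a
cycle $t$ with $j(t)$ in the plateau of $s$ and $r_{t,i} \le C e^{n/2}\varphi_{i,s}$ for
$i = 1,2$.
\end{lemma}
\begin{proof}
We write $\varphi_i$ for $\varphi_{i,s}$. A \emph{window} is a finite set of consecutive
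cycles, and $\av_J$ is the average over a window $J$. Define
$$
 D(t) := \sum_i \lambda_{t,i} r_{t,i}^2 \, , \qquad
 D_m(t) := \sum_i \big( \norm{\Pi_m h_{t,i}}^2 +
 \lambda_{t,i} \norm{M_i^m \xi_{t,i}'}^2 \big) \, .
$$
By \eqref{eq:lin}, $D_m \le D_{m+2} \le 2D$.
\medskip

\noindent\emph{Step 1: a local energy estimate.} Let $m \in \{n-1, n-3, n-5\}$. Then the
exceptional row $\zeta z := \zeta_{m+1}z_{m+1}$ belongs to $M_Q$. A step
$\xi' = \xi + h$ satisfies $h = -\lambda M_i^*M_i\xi'$, and therefore
\begin{equation} \label{eq:local}
 \norm{\Pi_m\xi}^2 - \norm{\Pi_m\xi'}^2 \ = \ \norm{\Pi_m h}^2 +
 2\lambda\norm{M_i^m\xi'}^2 + 2\lambda\zeta^2 \ip{\xi'}{z}\ip{z}{\Pi_m\xi'} \, ,
\end{equation}
where the last term is present only for $i = Q$. Let $J$ be a window with first cycle
$t_0$. Put $Z_0 := \norm{\Pi_m\xi_{t_0,1}}$, and let $Z$ be the maximum of
$\norm{\Pi_m\xi}$ over all states in $J$. By the Cauchy-Schwarz inequality,
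$$
 G \ := \ \sum_{t \in J} \lambda_{t,Q} \, \zeta^2 \, |\ip{\xi_{t,Q}'}{z}| \, \norm{z}
 \ \le \ \zeta \norm{z} \Big( \sum_J \lambda_{t,Q} \Big)^{1/2}
 \Big( \sum_J D_{m+2} \Big)^{1/2} .
$$
Summing \eqref{eq:local} shows that both $Z^2$ and $\sum_J D_m$ are at most
$Z_0^2 + 2GZ$. Hence $Z \le Z_0 + 2G$ and $\sum_J D_m \le 2Z_0^2 + 5G^2$. Moreover,
$$
 \norm{M_i^m\xi_{t_0,1}} \ \le \ \norm{M_i^m\xi_{t_0,i}'} + \norm{\Pi_m h_{t_0,1}}
 + \norm{\Pi_m h_{t_0,2}} \, ,
$$
so Lemma~\ref{lem:model}~b) and (S2) give $Z_0^2 \le C m^6\gamma_{m-1}^{-2} D_{m+2}(t_0)$.
Now take $|J| = \ell_m := \lceil (\gamma_m\gamma_{m-1})^{-1} \rceil$. Since
$\zeta\norm{z} = \gamma_m e^{O(n^3)}$ and $\gamma_m/\gamma_{m-1} = e^{-5n^4 + O(n^3)}$, we
obtain
\begin{equation} \label{eq:gain}
 \av_J D_m \ \le \ e^{-5n^4 + O(n^3)} \big( D_{m+2}(t_0) +
 \av_J \lambda_{t,Q} \cdot \av_J D_{m+2} \big) \, .
\end{equation}

\noindent\emph{Step 2: nested windows.} By (S1), there is a window $I_0$ with
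$|I_0| \ge cT_s$ on which $j(t)$ stays in the plateau of $s$. By (S2) and (S3),
$$
 \av_{I_0} \Phi \le C \, , \qquad \mbox{where } \
 \Phi(t) := e^{-n} \big( \lambda_{t,Q} + \varphi_Q^{-2} D(t) \big) \, .
$$
We use the following fact, which is obtained by averaging over all starting points. If
$f \ge 0$ and $|I| \ge 2\ell$, then some window $J \subset I$ of length $\ell$, with first
cycle $t_0$, satisfies $f(t_0) + \av_J f \le 4 \av_I f$.

We claim that there are windows $I_0 \supset I_1 \supset I_2 \supset I_3$ with
$$
 \av_{I_\nu} \Phi \le C \, , \qquad
 \av_{I_\nu} D_{n+1-2\nu} \ \le \ K_\nu := \varphi_Q^2 \, e^{-5\nu n^4 + O(n^3)} \, .
$$
For $\nu = 0$ this holds because $D_{n+1} \le 2D$. For $\nu \ge 1$ put $m = n+1-2\nu$, and
apply the fact to $I_{\nu-1}$ with $\ell = \ell_m$ and $f = \Phi + D_{m+2}/K_{\nu-1}$. This
is possible since $2\ell_{n-1} \le cT_s$ by \eqref{eq:ratio}, and $2\ell_m \le \ell_{m+2}$.
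Then \eqref{eq:gain} proves the claim. We also get $\Phi \le C$ at the first cycle $t_0$
of $I_3$.
\medskip

\noindent\emph{Step 3: the residual of $M_P$.} By Lemma~\ref{lem:model}~a),
$\norm{M_P h} \le \norm{\Pi_{n-5}h} + \gamma_{n-5}e^{O(n^3)}\norm{h}$. Together with
\eqref{eq:ratio} this gives
$$
 \av_{I_3} \norm{M_P h_{t,Q}}^2 \ \le \ 2K_3 + \gamma_{n-5}^2 e^{O(n^3)} \varphi_Q^2
 \ \le \ \varphi_P^2 \, .
$$
Since $q < 1$, it follows from (S4) that
$\sum_{I_3} r_{t,P}^2 \le C (r_{t_0,P}^2 + |I_3|\,\varphi_P^2)$. Here
$r_{t_0,P}^2 \le Ce^n\varphi_Q^2 \le |I_3|\,\varphi_P^2$, because
$|I_3| = e^{2n^5 + O(n^4)}$. Thus some $t \in I_3$ satisfies
$r_{t,P}^2/\varphi_P^2 + \Phi(t) \le C$. As $r_{t,Q}^2 \le D(t)/\lambda_*$, this cycle has
the required property.
\end{proof}

\begin{propo} \label{prop:turn}
If $m_0$ is large and the iteration follows the schedules, then
$\norm{\xi_{t,i}} \ge 1/2$ for all $t$ and $i$.
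\end{propo}
\begin{proof}
For $v \in H$ we have
$|\ip{h_{t,i}}{v}| \le \lambda_{t,i} r_{t,i} \norm{M_i v}$. By (S2) and (S3), in any period
during which $\varphi_i(j(t)) \ge a_i$ for $i = 1,2$,
\begin{equation} \label{eq:cons}
 \ip{\xi}{v} \ \mbox{ varies by at most } \ C \max_i \norm{M_i v}/a_i \, .
\end{equation}
Let $t_s$ be the first cycle with $j(t) \ge j_s$, and put
$\mu_s := \ip{\xi_{t_s,1}}{\psi_s}$. Then $\mu_{s_0} = 1$. Fix $s \in L_n$. We apply
\eqref{eq:cons} twice, using \eqref{eq:sched} and Lemma~\ref{lem:model}~a).

First, $\ip{\xi}{\psi_s}$ varies by at most $Ce^{-n}$ during the cycles
$t_s \le t < t_{s^+}$. Second, $\varphi_i(j(t)) \ge \gamma_n e^{-2n^3}$ for all
$t < t_{s^+}$, and $\psi_{s_0} \in H_{n+1}$. Taking unit vectors $v \perp H_{n+1}$, we get
$\norm{(I - \Pi_{n+1})\xi} \le \gamma_{n+1}\gamma_n^{-1}e^{O(n^3)} \le e^{-n}$ for all states
in these cycles.

Let $t$ be the cycle from Lemma~\ref{lem:good} and $\xi^\circ := \xi_{t,2} = \xi_{t,1}'$.
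Then $\norm{M_i\xi^\circ} \le r_{t,i}$ for both $i$. Lemma~\ref{lem:model}~c) now gives
$\dist(\xi^\circ, \R\psi_s) \le Cn^3e^{-n/2}$. The later state $\xi := \xi_{t_{s^+},1}$
satisfies $\norm{\xi} \le \norm{\xi^\circ} \le 1$, and so
$$
 \dist(\xi, \R\psi_s)^2 \ = \ \norm{\xi}^2 - \ip{\xi}{\psi_s}^2 \ \le \
 \dist(\xi^\circ, \R\psi_s)^2 + Ce^{-n} \ \le \ Cn^6e^{-n} \, .
$$
With \eqref{eq:turn} we conclude that
$\mu_{s^+} \ge \mu_s - 8n^{-4} - Cn^3e^{-n/2}$. Since $L_n$ has $n^2$ elements, these losses
sum to less than $1/2$ for large $m_0$. Hence $\mu_s \ge 1/2$ for all $s$. The assertion
follows because the norms of the states are non-increasing.
\end{proof}

\subsection{Generating the residual levels}

Let $\chi \in (0,1/2]$. Let $X$ be the orthogonal sum of $H$ and of planes indexed by
$(i,j)$, where $i \in \{1,2\}$ and $j \ge 0$. In the plane $(i,j)$ choose unit vectors
$f_{ij}$, $g_{ij}$ with $\ip{f_{ij}}{g_{ij}} = -\chi$. For $x \in X$ with $H$-component
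$\xi$, write $a_{ij} := \ip{x}{f_{ij}}$ and $b_{ij} := \ip{x}{g_{ij}}$, and define
$$
 F_0 x := (2^{-j} b_{ij})_{i,j} \, , \qquad
 F_i x := \big( M_i\xi, \, (a_{ij})_j \big) \, , \quad i = 1,2 \, .
$$
These operators have norm at most $1$ and no common kernel. We identify their target
spaces with $Y = \ell^2$. The initial guess $x_0$ is given by $\xi = \psi_{s_0}$,
$a_{ij} = 0$ and $b_{ij} = \varphi_i(j)$. By \eqref{eq:sched}, $\norm{x_0}^2 \le 3$.

\begin{lemma} \label{lem:driver}
There are $\chi$ and $\beta$, depending only on $q$, such that the $H$-component of the
\textsc{LMK} iteration for $F_0, F_1, F_2$ with Hanke's rule follows the schedules. Here
$r_{t,i}$ is the residual of $F_i$ before its step in cycle $t$.
\end{lemma}
\begin{proof}
Let $a(t)$, $b(t)$ be the coordinates at the start of cycle $t$. The step with $F_0$
leaves $\xi$ unchanged, and the cycle acts on the plane $(i,j)$ by
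\begin{equation} \label{eq:tank}
 d = \frac{\lambda_{t,0}4^{-j}}{1 + \lambda_{t,0}4^{-j}} \, b(t) \, , \quad
 \tilde a = a(t) + \chi d \, , \quad
 a(t+1) = (1-\theta)\tilde a \, , \quad
 b(t+1) = b(t) - d + \chi\theta\tilde a \, .
\end{equation}
Here $\theta := \lambda_{t,i}/(1+\lambda_{t,i}) \in [1-q,1]$, and $\tilde a$ is the value seen
by $F_i$. All these numbers are nonnegative. In each cycle, $a+b$ decreases by
$(1-\chi)(d + \theta\tilde a)$. In particular $b_{ij}(t) \le \varphi_i(j)$.

Put $|b|_*^2 := \sum_{i,j} 4^{-j}b_{ij}^2$, $R_t := |b(t)|_*$ and $W_t := |\tilde a(t)|_*$.
Hanke's rule for $F_0$ reads $|b(t) - d(t)|_* = qR_t$. The numbers
$E_j := 2^{-j}(\varphi_1(j)^2 + \varphi_2(j)^2)^{1/2}$ satisfy
$1/3 \le E_{j+1}/E_j \le 2/3$. The constants in Steps 1--3 do not depend on $\beta$ or $\chi$.
\medskip

\noindent\emph{Step 1: definition of $j(t)$.} Let $q_1 := q(1-q)/16$. We claim that
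$\chi W_t \le q_1R_t$ for all $t$ if $\chi$ is small. This holds for $t = 0$, since
$W_0 \le \chi R_0$. If it holds for $t$, then by nonnegativity
$$
 R_{t+1}^2 \ \ge \ q^2R_t^2 + \chi^2(1-q)^2W_t^2 \ \ge \
 \chi^2W_t^2 \, \big( q^2/q_1^2 + (1-q)^2 \big) \, .
$$
Since $W_{t+1} \le qW_t + \chi R_{t+1}$, we get
$\chi W_{t+1}/R_{t+1} \le q\,(q^2/q_1^2 + (1-q)^2)^{-1/2} + \chi^2$. The first term is less
than $q_1$, which proves the claim. Consequently
\begin{equation} \label{eq:decay}
 qR_t \ \le \ R_{t+1} \ \le \ (q + q_1)R_t \, , \qquad q + q_1 < 1 \, .
\end{equation}
Let $j(t)$ be the least $j$ with $E_j \le R_t$. Then $E_{j(t)} \le R_t \le 3E_{j(t)}$. By
\eqref{eq:decay}, (S1) holds, and $j(t) - j(t') \ge c(t-t') - C$ for $t' \le t$.
\medskip

\noindent\emph{Step 2: $\lambda_{t,0} \le C4^{j(t)}$.} For a large constant $J_1$, the indices
$j \ge j(t) + J_1$ contribute at most $qR_t/2$ to $|b(t)|_*$. Hence
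$qR_t \le qR_t/2 + R_t/(1 + \lambda_{t,0}4^{-j(t)-J_1})$, which gives the bound. It follows
that $S_t := \sum_{t'<t}\lambda_{t',0} \le C4^{j(t)}$.

Split $b(t) = b^\circ(t) + b^\bullet(t)$, where
$b_{ij}^\circ(t) := \varphi_i(j)\prod_{t'<t}(1 + \lambda_{t',0}4^{-j})^{-1}$. Then
\begin{equation} \label{eq:bcirc}
 \varphi_i(j) \exp(-S_t4^{-j}) \ \le \ b_{ij}^\circ(t) \ \le \
 \varphi_i(j) \, (1 + S_t4^{-j})^{-1} \, .
\end{equation}
The remainder $b^\bullet_{ij}$ is nonnegative, and it is at most the total amount $V$ that
$b_{ij}$ has received so far through the last term in \eqref{eq:tank}. Since
$V \le \chi^2(\varphi_i(j) + V)$, we have $b_{ij}^\bullet \le 2\chi^2\varphi_i(j)$.
\medskip

\noindent\emph{Step 3: $\lambda_{t,0} \ge c_04^{j(t)}$.} If $j(t) \ge 6$, then
$E_{j(t)-6} \ge eR_t$, and the lower bound in \eqref{eq:bcirc} forces
$S_t \ge 4^{j(t)-6}$. Now use the upper bound in \eqref{eq:bcirc} together with
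$E_j \le 3^{j(t)-j}R_t$ for $j \le j(t)$. For a large constant $J_2 \ge 6$, the indices
$j \le j(t) - J_2$ then contribute at most $(1-q)R_t/4$ to $|b^\circ(t)|_*$. If
$j(t) < 6$ there are no such indices.

We show by induction that $|b^\bullet(t)|_* \le (1-q)R_t/4$, which is clear for $t = 0$. If
it holds for $t$, then
$$
 (1-q)R_t \ \le \ |d(t)|_* \ \le \
 \tfrac12(1-q)R_t + \lambda_{t,0} \, 4^{J_2 - j(t)} R_t \, .
$$
So $\lambda_{t,0} \ge c_04^{j(t)}$ with $c_0 := (1-q)4^{-J_2}/2$. Choose $J_3$ with
$c_04^{J_3} \ge 2/q$. The step with $F_0$ multiplies the entries of $b^\bullet$ with
$j \le j(t) - J_3$ by at most $q/2$. The other entries contribute at most $C\chi^2R_t$.
Thus, for small $\chi$,
$$
 |b^\bullet(t+1)|_* \ \le \ \tfrac18 q(1-q)R_t + C\chi^2R_t + \chi W_t \ \le \
 \tfrac14 q(1-q)R_t \ \le \ \tfrac14(1-q)R_{t+1} \, .
$$
This completes the induction. We now fix $\chi$.
\medskip

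\noindent\emph{Step 4: verification of (S2) - (S4).} Property (S2) follows from
\eqref{eq:lin} and Hanke's rule. By Steps 2 and 3,
$r_{t,i} \ge \chi \, d_{i,j(t)}(t) \ge c\,\varphi_i(j(t))$, which is (S3).

Between two steps with $F_i$, the vector $F_ix$ changes only by $M_ih$ and by
$\chi\,(d_{ij}(t+1))_j$. So (S4) follows once we show
\begin{equation} \label{eq:feed}
 \Big( \sum_j d_{ij}(t)^2 \Big)^{1/2} \ \le \ C \varphi_i(j(t)) \, .
\end{equation}
For $j \ge j(t)$, Step 2 gives $d_{ij}(t) \le C4^{j(t)-j}\varphi_i(j)$. Let $j < j(t)$. By
Step 3, in each cycle $t'$ with $j(t') \ge j$ the sum $a_{ij} + b_{ij}$ loses at least the
fraction $\frac12\min\{c_0/(1+c_0), 1-q\}$ of its value. By (S1), at least
$\lfloor (j(t)-j)/C \rfloor$ such cycles precede $t$. Hence
$d_{ij}(t) \le b_{ij}(t) \le Ce^{-c_1(j(t)-j)}\varphi_i(j)$, where $c_1 > 0$ depends only on
$q$. Since $\varphi_i(j) \le e^{\beta|j-j(t)|}\varphi_i(j(t))$, the choice
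$\beta := \min\{1/4, c_1/2\}$ yields \eqref{eq:feed}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:counter}]
For $N = 3$, Lemma~\ref{lem:driver} and Proposition~\ref{prop:turn} give
$\norm{x_k} \ge 1/2$. For $N > 3$, add $N-3$ orthogonal coordinates to $X$ and let each new
operator read one of them. This does not affect the other components.

For $N = 2$, use $M_1$ and $M_2$ on $X = H$, with $x_0 = \psi_{s_0}$. In step $(t,i)$ apply
Hanke's rule if $\norm{M_i\xi_{t,i}} \ge \varphi_i(t)$, and take $\lambda_{t,i} = \lambda_*$
otherwise. This choice is admissible by \eqref{eq:ident}. Put $j(t) := t$ and
$r_{t,i} := \max\{\norm{M_i\xi_{t,i}}, \varphi_i(t)\}$. Then (S1) and (S3) are trivial, (S2)
follows from \eqref{eq:lin} and \eqref{eq:sched}, and (S4) follows from
$\norm{M_i\xi_{t,i}'} \le q\,r_{t,i} + \varphi_i(t)$. So Proposition~\ref{prop:turn} applies
again.

In all cases, \eqref{eq:monot} and \eqref{eq:ident} show that the residuals and the
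increments tend to zero. Hence $F_ix_k \to 0$ for every $i$. The iterates are bounded and
$\bigcap_i\nr(F_i) = \{0\}$, so they converge weakly to $0$.
\end{proof}

\section{Conclusions} \label{sec:concl}

The convergence theorem of \cite{BKL10} does not extend to Hanke's parameter choice as long
as all equations are processed in every cycle. It does extend, under the same assumptions
and for all admissible parameters, if equations with small residual are skipped according
to \eqref{eq:ml}. The resulting method is a regularization method, and its stopping index
obeys the same bound $O(\delta_{\min}^{-2})$.

Two questions are not decided here. The first is whether \textsc{LMK} with the exact rule
\eqref{eq:hanke} can diverge for $N = 2$; our example for two equations uses other admissible
parameters. The second is whether the original loping rule, combined with \eqref{eq:hanke},
remains a regularization method for noisy data although the exact data iteration may diverge.

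\end{document}
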